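\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\def\div{\mathop{\rm div}\nolimits}
\def\eps{\varepsilon}
\def\dd{\,{\rm d}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Simultaneous identification in chemotaxis models]{Simultaneous Identification of Sensitivity and Production Rate in Chemotaxis Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Keller-Segel model with volume-filling, the cell density is known to determine the chemotactic sensitivity if the production rate of the chemoattractant is given, and vice versa. We prove that, for generic initial data, one experiment determines both functions up to the two obvious invariances of the model. The functions need only be Lipschitz continuous, and unknown non-linear diffusion and growth terms are determined along with them. If the true coefficients are smooth, an arbitrarily small space-time window identifies them on all density values seen in that window. We also derive conditional H\"older stability with every exponent below one. Examples show that some initial data have to be excluded.
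\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering both non-linearities $f$ and $g$ in the chemotaxis system
\begin{align}
 \partial_t \rho &= \div (\nabla \rho - f(\rho)\nabla c) &&\text{in } \Omega\times (0,T), \label{eq:rho}\\
 -\Delta c + c &= g(\rho) &&\text{in } \Omega \times (0,T),\label{eq:c}
\end{align}
with initial and no-flux conditions
\begin{align}
 \rho(\cdot,0) = \rho_0 \ \text{ in }\Omega,\qquad
 \partial_n\rho - f(\rho)\partial_n c = \partial_n c = 0 \ \text{ on }\partial\Omega\times (0,T),\label{eq:bc}
\end{align}
from a single observation of the cell density $\rho$. The concentration $c$ of the chemoattractant is not observed. The sensitivity $f$ measures how strongly the cells follow the gradient of $c$, and $g$ is the rate at which they produce the chemical. The model goes back to Patlak \cite{Patlak} and to Keller and Segel \cite{KS}. In its volume-filling version \cite{PH}, the sensitivity vanishes at the maximal density $\rho=1$.

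Egger, Pietschmann and Schlottbom \cite{EPS} proved that $\rho$, observed on all of $\Omega\times(0,T)$, determines $f$ if $g$ is known, and determines $g$ up to a constant if $f$ is known. They left open the following questions, and conjectured a positive answer to the second.
\begin{enumerate}
\item[(i)] Does $\rho$ determine $f$ and $g$ together?
\item[(ii)] Does an arbitrarily small piece of the data determine $f$ and $g$ on the density values which occur in it?
\item[(iii)] Is the identification stable, and does it extend to non-linear diffusion?
\end{enumerate}
The density is not affected by the substitution
\begin{align}\label{eq:gauge}
 (f,g,c)\mapsto(\lambda f,\ g/\lambda+\kappa,\ c/\lambda+\kappa),\qquad \lambda>0,\ \kappa\in\RR,
\end{align}
so uniqueness can only be meant up to \eqref{eq:gauge}. Even then it fails for some non-constant initial data, as we show by an example on the disc. Our main results say that such failures are exceptional.

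For (i), we construct an open and dense set of smooth initial densities, independent of the coefficients, for which observation on $\omega\times(0,\tau)$ determines $f$ and $g$ on $\rho_0(\omega)$. The subdomain $\omega$ and the time $\tau>0$ are arbitrary, and $f,g$ range over the whole Lipschitz class of \cite{EPS}. In particular, one suitable experiment determines both functions on $[0,1]$; see Theorem~\ref{thm:initial}. For (ii), we prove the conjecture for smooth true coefficients and a residual set of initial densities, with uniqueness among all Lipschitz coefficients; see Theorem~\ref{thm:window}. For (iii), our uniqueness criterion, Theorem~\ref{thm:criterion}, also determines unknown diffusion and growth terms, in any dimension $n\ge2$, and Theorem~\ref{thm:stability} is the corresponding stability estimate.

Apart from \cite{EPS}, the closest results known to us use more data or concern other unknowns. Fister and McCarthy \cite{FM} identify a sensitivity depending on $c$ from observations of both $\rho$ and $c$. Burger, Pietschmann and Wolfram \cite{BPW} identify two non-linearities in a stationary model of crowded motion, where boundary values and an external potential can be varied. Li, Liu and Lo \cite{LLL} recover constant sensitivities and analytic kinetics in a parabolic-elliptic-elliptic system. They use infinitely many initial data and measure all components, and they point out that the case of one measurement is open. Drift and diffusion fields are recovered in \cite{LQT}, and spatially varying reaction coefficients of a scalar equation in \cite{CR}.

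Our proof starts from the fact that two different models for the same data force each snapshot $\rho(\cdot,t)$ to solve an additional system of differential equations. Although this system contains unknown functions, its solutions depend on so few parameters that all of them satisfy one universal algebraic differential equation. A generic snapshot does not. This way of counting Taylor coefficients goes back to Hilbert's thirteenth problem \cite{Hilbert} and to Ostrowski \cite{Ostrowski}. Differential elimination is an established tool for the identifiability of constant parameters \cite{LG,Byrne}, also in chemotaxis \cite{Browning}, and it has recently been applied to unknown functions in ordinary differential equations \cite{Loman}. For the identification of analytic systems from few experiments, see \cite{Sontag,BHOT}. To apply such arguments to coefficients with only one weak derivative, we extend the derivative algebraically to measurable functions, in the spirit of \cite{BCS}.

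The paper is organized as follows. Section~\ref{sec:prelim} fixes assumptions and notation. Section~\ref{sec:elim} contains the elimination argument. Uniqueness is proved in Section~\ref{sec:inv} and stability in Section~\ref{sec:stab}. Section~\ref{sec:ex} gives examples of uniqueness and non-uniqueness. We close with the questions that remain open and an appendix of standard auxiliary results.

\section{Preliminaries}\label{sec:prelim}

For the problem \eqref{eq:rho}--\eqref{eq:bc} we use the hypotheses of \cite{EPS}.

\begin{assumption}\label{ass} $ $

(A1) $\Omega$ is a bounded planar domain of class $C^{1,1}$.

(A2) $0\le\rho_0\le1$ and $\rho_0\in W^{2-2/p,p}(\Omega)$, where $p\in(2,3)$ is fixed.

(A3) $f\in W^{1,\infty}(\RR)$ is positive on $(0,1)$ and vanishes at $0$ and $1$.

(A4) $g\in W^{1,\infty}(\RR)$, and $g'\neq0$ almost everywhere in $(0,1)$.
\end{assumption}

By \cite[Section 3]{EPS}, there is then for every $T>0$ a unique solution with $\rho\in L^p(0,T;W^{2,p}(\Omega))\cap W^{1,p}(0,T;L^p(\Omega))$ and $c\in L^\infty(0,T;W^{2,p}(\Omega))$. It satisfies $0\le\rho\le1$, and $\rho$, $c$, $\nabla c$ are continuous on $\overline\Omega\times[0,T]$. We write $c=Kg(\rho)$, where $K$ is the inverse of $1-\Delta$ with Neumann conditions. This operator is bounded from $L^q(\Omega)$ to $W^{2,q}(\Omega)$ for $2\le q<\infty$; see \cite[Appendix]{EPS}.

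Most of our arguments are local and apply to the more general system
\begin{align}\label{eq:general}
 \partial_t\rho=\div\big(D(\rho)\nabla\rho-f(\rho)\nabla c\big)+r(\rho),\qquad -\Delta c+c=g(\rho)
\end{align}
in $n\ge2$ space dimensions. We call $(D,f,g,r)$ \emph{admissible} if the four functions are Lipschitz continuous on $[0,1]$, $f>0$ on $(0,1)$, and $g'\ne0$ almost everywhere. The diffusion coefficient may degenerate. Let $O\subset\RR^{n+1}$ be an open set or a cylinder $\omega\times[t_0,t_1)$ with $\omega$ open. A \emph{local solution} in $O$ is a pair $(\rho,c)$ such that $\rho$, $c$, $\nabla c$ are continuous on $O$, $0\le\rho\le1$, and \eqref{eq:general} holds in the sense of distributions in the interior of $O$. Here $\div(D(\rho)\nabla\rho)$ stands for $\Delta\mathcal D(\rho)$ with $\mathcal D'=D$. Two admissible quadruples are \emph{equivalent} on an interval $I$ if, for some $\lambda>0$ and $\kappa\in\RR$,
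\begin{align*}
 D_1=D_2,\qquad r_1=r_2,\qquad f_1=\lambda f_2,\qquad g_1=g_2/\lambda+\kappa\qquad\text{on } I.
\end{align*}

The $k$-jet of a function $u$ of $n$ variables is $j^ku=(\partial^\alpha u)_{|\alpha|\le k}$. It has $N=\binom{k+n}{n}$ components. For a polynomial $P$ in $N$ variables we write $P[u]=P(j^ku)$. Jets of $\rho$ are always taken in the space variables. We also use the Gagliardo-Nirenberg inequality on intervals, balls and cylinders in the following form: for $\ell\in\mathbb N$ and $0<\eta<1$ there is $m$ such that
\begin{align}\label{eq:interp}
 \|h\|_{C^\ell}\le C\|h\|_{L^2}^{1-\eta}\|h\|_{C^m}^{\eta}.
\end{align}

\section{Elimination for the system satisfied by a snapshot}\label{sec:elim}

Suppose that two quadruples produce the same density. Subtracting the equations removes the time derivative, and a snapshot $u=\rho(\cdot,t)$ solves a system of the form
\begin{align}\label{eq:E}
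\begin{aligned}
 E_1&:=\Delta v-v+\varphi=0,\\
 E_2&:=\Delta w-w+\psi=0,\\
 E_3&:=\div(d\,\nabla u+a\nabla v+b\nabla w)+e=0.
\end{aligned}
\end{align}
The six coefficients $a,b,d,e,\varphi,\psi$ are functions of $u$, and $v,w$ are the two concentrations. We abbreviate
\begin{align*}
 J&=a\nabla v+b\nabla w, & F&=a(v-\varphi)+b(w-\psi)+e,\\
 V&=a'\nabla v+b'\nabla w, & H&=a'(v-\varphi)+b'(w-\psi)-a\varphi'-b\psi'+e',
\end{align*}
and $W=a'b-ab'$. By the product and chain rules, a solution of \eqref{eq:E} satisfies
\begin{align}
 d\,\Delta u+d'\,\nabla u\cdot\nabla u+V\cdot\nabla u+F&=0,\label{eq:expanded}\\
 \nabla F&=H\nabla u+J.\label{eq:gradF}
\end{align}
Our aim is to show that, for generic $u$, all of the quantities
\begin{align}\label{eq:list}
 d,\quad e,\quad a\varphi'+b\psi',\quad W\varphi',\quad J_1,\dots,J_n,\quad F
\end{align}
vanish.

We first do so in an algebraic setting. Let $\mathcal R$ be a commutative $\QQ$-algebra with commuting derivations $\partial_1,\dots,\partial_n$, and let $u\in\mathcal R$. By a \emph{function of $u$} we mean a sequence $a=a^{(0)},a'=a^{(1)},a^{(2)},\dots$ in $\mathcal R$ with
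\begin{align}\label{eq:chain}
 \partial_ja^{(i)}=a^{(i+1)}\partial_ju\qquad\text{for all } i,j.
\end{align}
A \emph{formal solution} consists of $u,v,w\in\mathcal R$ and six functions of $u$ which satisfy \eqref{eq:E}. The identities \eqref{eq:expanded} and \eqref{eq:gradF} hold for formal solutions as well.

\begin{lemma}[Elimination]\label{lem:elim} $ $\\
For every $n\ge2$ there are $k\in\mathbb N$ and a polynomial $P$ in $N$ variables with rational coefficients such that the following holds.
\begin{enumerate}
\item[(a)] The set $Z=\{X\in\RR^N:P(X)=0\}$ is a finite union of smooth submanifolds of codimension at least $n+2$. It contains the jets of constants, and it is invariant under $j^ku\mapsto j^k(\tau_1u+\tau_0)$ for all $\tau_0,\tau_1\in\RR$.
\item[(b)] If a formal solution in an integral domain satisfies $P[u]\neq0$, then all quantities in \eqref{eq:list} are zero.
\end{enumerate}
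For $n=2$ one can take $k=23$.
\end{lemma}

\begin{proof}
Consider a formal solution in an integral domain. After passing to fractions, we may assume that $\mathcal R$ is a field.

\emph{Step 1: Normal forms.} In each of the following cases, we select a direction $j$ and obtain an equation $A\,\partial_j^2u=\dots$ with $A\ne0$.
\begin{enumerate}
\item If $\nabla u=0$, take $j=1$ and $A=1$, and use $\partial_1^2u=0$.
\item If $d\ne0$, take $j=1$ and $A=d$, and use \eqref{eq:expanded}.
\item If $\nabla u\ne0$, $d=0$, and $V_j\neq0$ for some $j$, take $A=V_j$. Here $d'=0$ by \eqref{eq:chain}, so $V\cdot\nabla u+F=0$, and we apply $\partial_j$ to this equation.
\item If $\nabla u\ne0$, $d=0$, $V=0$, and $H\ne0$, take $j=1$ and $A=H$. Here $F=0$ by \eqref{eq:expanded}, so $H\partial_1u+J_1=0$ by \eqref{eq:gradF}, and we apply $\partial_1$ to this equation.
\end{enumerate}
Counting the choices of $j$, these are $n+3$ cases. In each of them we also solve $E_1=E_2=0$ for $\partial_j^2v$ and $\partial_j^2w$ and substitute the result. For $Y=(u,v,w)$ this gives
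\begin{align}\label{eq:CK}
 \partial_j^2Y=R/A.
\end{align}
Here $A$ and the components of $R$ are polynomials over $\QQ$ in the $\partial^\alpha Y$ with $|\alpha|\le2$ and $\alpha_j\le1$, and in the derivatives of order at most two of the six coefficients. These polynomials depend only on the case.

\emph{Step 2: Counting.} Let $k\ge2$. Collect in a vector $\xi$ the $\partial^\alpha Y$ with $|\alpha|\le k$ and $\alpha_j\le1$, and the derivatives of order $0,\dots,k$ of the six coefficients. Apply $\partial^\beta$ with $|\beta|\le k-2$ to \eqref{eq:CK}. The resulting right-hand side has a power of $A$ as its denominator. It involves derivatives of the coefficients of order at most $k$, and derivatives $\partial^\alpha Y$ with $|\alpha|\le k$ and $\alpha_j\le\beta_j+1$. Induction on $\beta_j$ therefore gives
\begin{align*}
 j^ku=\Psi(\xi),
\end{align*}
where $\Psi$ is a rational map over $\QQ$ which depends only on $k$ and the case, and whose denominators are powers of $A$. Now regard $\xi$ as a vector of indeterminates, and put $\widetilde\Psi(\xi,\tau_0,\tau_1)=\tau_1\Psi(\xi)+\tau_0\,j^k1$. The number of variables of $\widetilde\Psi$ is
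\begin{align*}
 N'=3\binom{k+n-1}{n-1}+3\binom{k+n-2}{n-1}+6(k+1)+2 .
\end{align*}
Since $n\ge2$, we have $N'=O(k^{n-1})$, whereas $N\ge k^n/n!$. We fix $k$ with $N-N'\ge n+2$. For $n=2$ and $k=23$ one has $N=300$ and $N'=287$.

\emph{Step 3: The polynomial.} For each case let $\mathfrak p$ be the ideal of all $q\in\QQ[X_1,\dots,X_N]$ with $q\circ\widetilde\Psi=0$. The quotient by $\mathfrak p$ embeds into a field of rational functions in $N'$ variables. By Lemma~\ref{lem:algebra}(a), the real zero set of $\mathfrak p$ is a finite union of manifolds of dimension at most $N'$. Setting $\tau_1=0$ shows that it contains the jets of constants. If $q\in\mathfrak p$ and we expand $q(\tau_1X+\tau_0j^k1)$ in powers of $\tau_0$ and $\tau_1$, then every coefficient lies in $\mathfrak p$ again. This gives the invariance.

Let $P$ be the product, over the $n+3$ cases, of the sums of squares of a finite set of generators of $\mathfrak p$. Then (a) holds. Moreover, clearing the powers of $A$ in $q\circ\Psi=0$ shows that $P[u]=0$ for every formal solution which falls under one of the cases.

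\emph{Step 4: Proof of (b).} If $P[u]\ne0$, none of the cases occurs. Hence $\nabla u\ne0$, $d=0$, $V=0$, and $H=0$. From \eqref{eq:chain}, \eqref{eq:expanded} and \eqref{eq:gradF} we get $d'=0$, $F=0$ and $J=0$. Then $E_3=0$ gives $e=0$, and so $e'=0$. Furthermore,
\begin{align*}
 W\nabla v=bV-b'J=0,\qquad W\nabla w=a'J-aV=0.
\end{align*}
If $W\ne0$, then $\nabla v=\nabla w=0$. In this case $v=\varphi$ and $w=\psi$ by \eqref{eq:E}, and $\varphi'=\psi'=0$ by \eqref{eq:chain}, which proves the claim. If $W=0$, it remains to show $a\varphi'+b\psi'=0$. This is trivial for $a=b=0$. Otherwise $(a',b')=\mu(a,b)$ for some $\mu\in\mathcal R$, and $H=0$ reads $a\varphi'+b\psi'=\mu F=0$.
\end{proof}

From now on $k$ and $P$ are fixed. They depend only on $n$. The proof has differentiated the coefficients $k$ times, which (A3) and (A4) do not allow. The next lemma supplies substitutes for the missing derivatives. It is a simple variant of the fact that differentiation extends to a derivation of the algebra of measurable functions \cite{BCS}. We write $L^0(I)$ for the algebra of real measurable functions on $I$, modulo equality almost everywhere.

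\begin{lemma}\label{lem:field}
Let $I$ be an open interval and let $S\subset I$ have positive measure. There are a field $\FF\supset\RR$, a derivation $\partial$ of $\FF$, and a homomorphism of unital $\RR$-algebras $\pi:L^0(I)\to\FF$ such that
\begin{enumerate}
\item[(a)] $\pi(h)\ne0$ whenever $h\neq0$ almost everywhere on $S$;
\item[(b)] $\pi(h')=\partial\pi(h)$ whenever $h$ is locally Lipschitz continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
The indicator function $1_{I\setminus S}$ is not invertible in $L^0(I)$, so it lies in a maximal ideal. Let $\pi:L^0(I)\to\FF$ be the quotient map. If $h\ne0$ almost everywhere on $S$, then $h$ divides $1_S$. Since $\pi(1_S)=1$, this proves (a).

If $h$ is locally Lipschitz, then $h'=0$ almost everywhere on $\{h=0\}$. Thus $h$ divides $h'$ in $L^0(I)$, and $\pi(h)=0$ implies $\pi(h')=0$. Consequently, $\pi(h)\mapsto\pi(h')$ is a well-defined derivation from a subring of $\FF$ into $\FF$. By Lemma~\ref{lem:algebra}(b), it extends to $\FF$.
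\end{proof}

\begin{lemma}[Lipschitz coefficients]\label{lem:lip} $ $\\
Let $\omega\subset\RR^n$ be open, let $u\in C^\infty(\omega)$ take values in $[0,1]$, and assume that $P[u]\ne0$ almost everywhere. Let $a,b,d,e,\varphi,\psi$ be Lipschitz continuous on $[0,1]$, and let $v,w\in C^1(\omega)$ solve \eqref{eq:E} in the sense of distributions. Then
\begin{align}\label{eq:four}
 d=e=a\varphi'+b\psi'=W\varphi'=0\qquad\text{almost everywhere on } u(\omega).
\end{align}
\end{lemma}

\begin{proof}
Let $\omega'$ be the open set where $P[u]\ne0$ and $\nabla u\ne0$. Near a point of $\omega'$, choose smooth coordinates $(s,y)=(y_0,y_1,\dots,y_{n-1})$ with $s=y_0=u(x)$. We may assume that they map a subset of $\omega'$ onto $I\times B$, with an open interval $I$ and a ball $B\subset\RR^{n-1}$ centered at $0$. We first prove \eqref{eq:four} on $I$.

\emph{Step 1: Regularity along level sets.} Let $\mathcal S_i$ be the algebra of functions $h$ on $I\times B$ with $\partial_y^\beta h\in C^i(I\times B)$ for all $\beta$. We claim that $v,w\in\mathcal S_2$. In the new coordinates, $E_1=0$ reads $\mathcal Lv=-\varphi(s)$, where $\mathcal L$ is elliptic with smooth coefficients. Interior Schauder theory \cite[Chapter 6]{GT} gives $v\in C^{2,1/2}_{\rm loc}$. The right-hand side does not depend on $y$. Hence $\mathcal L$, applied to a difference quotient of $v$ in a $y$-direction, is locally bounded in $C^{0,1/2}$, uniformly in the step size. The Schauder estimate yields $\nabla_yv\in C^{2,1/2}_{\rm loc}$. For $\beta\ne0$, the function $\mathcal L\partial_y^\beta v$ is a combination, with smooth coefficients, of derivatives of order at most two of the $\partial_y^\gamma v$ with $|\gamma|<|\beta|$. So the argument can be iterated. The same applies to $w$.

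\emph{Step 2: A differential ring.} Suppose that one of the four functions in \eqref{eq:four} is non-zero on a set $S\subset I$ of positive measure. Take $\FF,\partial,\pi$ from Lemma~\ref{lem:field}. The ring $\mathcal R=\FF[[y_1,\dots,y_{n-1}]]$ of formal power series is an integral domain. It carries the commuting derivations $\partial_{y_0},\dots,\partial_{y_{n-1}}$, where $\partial_{y_0}$ applies $\partial$ to each coefficient. For $h\in\mathcal S_0$ put
\begin{align*}
 \widehat h=\sum_\beta\frac1{\beta!}\,\pi\big(\partial_y^\beta h(\cdot,0)\big)\,y^\beta\in\mathcal R.
\end{align*}
This is a ring homomorphism. By Lemma~\ref{lem:field}(b), it commutes with $\partial_{y_0},\dots,\partial_{y_{n-1}}$ on $\mathcal S_1$. Define derivations of $\mathcal R$ by
\begin{align*}
 \partial_j=\sum_{l=0}^{n-1}\widehat{\partial_{x_j}y_l}\;\partial_{y_l},\qquad j=1,\dots,n.
\end{align*}
The chain rule gives $\partial_j\widehat h=\widehat{\partial_{x_j}h}$ for $h\in\mathcal S_1$. The $\partial_j$ commute, because the coefficient of $\partial_{y_l}$ in $[\partial_i,\partial_j]$ is the image of $\partial_{x_i}\partial_{x_j}y_l-\partial_{x_j}\partial_{x_i}y_l=0$. For $\zeta\in\FF$ we have $\partial_j\zeta=(\partial\zeta)\,\partial_j\widehat u$. Thus $(\partial^i\pi(a))_{i\ge0}$ is a function of $\widehat u$ in the sense of \eqref{eq:chain}, and its first two terms are $\pi(a)$ and $\pi(a')$. The same holds for the other five coefficients.

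\emph{Step 3: A formal solution.} By Step 1, the equations $E_1=E_2=0$ hold in $\mathcal S_0$, so they carry over to $\widehat v$ and $\widehat w$. The equation $E_3=0$ says that
\begin{align*}
 d(s)\Delta u+d'(s)|\nabla u|^2&+a(s)\Delta v+a'(s)\nabla u\cdot\nabla v\\
 &+b(s)\Delta w+b'(s)\nabla u\cdot\nabla w+e(s)=0
\end{align*}
almost everywhere, where $\nabla$ and $\Delta$ refer to $x$. Each term is a function of $s$ times an element of $\mathcal S_0$. By Fubini's theorem and continuity in $y$, the identity holds for almost every $s$ and all $y$. We take Taylor coefficients at $y=0$ and apply $\pi$. This gives $E_3=0$ in $\mathcal R$, so we have constructed a formal solution.

The constant term of $P[\widehat u]=\widehat{P[u]}$ is $\pi(P[u](\cdot,0))$, which is non-zero by Lemma~\ref{lem:field}(a). By Lemma~\ref{lem:elim}(b), $\pi$ annihilates all four functions in \eqref{eq:four}. This contradicts Lemma~\ref{lem:field}(a) and the choice of $S$.

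\emph{Step 4: The remaining levels.} Countably many charts cover $\omega'$, so \eqref{eq:four} holds on $u(\omega')$. The critical values of $u$ form a null set by Sard's theorem. Let $S'$ be the set of regular values in $u(\omega)\setminus u(\omega')$. Then $u^{-1}(S')$ is contained in the null set $\{P[u]=0\}$. It is covered by countably many charts $I\times B$ with first coordinate $u$, and in each of them it has the form $(S'\cap I)\times B$. Hence $S'$ is a null set.
\end{proof}

\section{Uniqueness for the inverse problem}\label{sec:inv}

\subsection{A criterion in terms of the data}

The following result uses no boundary conditions. Its non-degeneracy condition involves only one snapshot of the observed density.

\begin{theorem}\label{thm:criterion}
Let $\omega\subset\RR^n$, $n\ge2$, be open and connected. For $i=1,2$, let $(\rho,c_i)$ be a local solution of \eqref{eq:general} in $\omega\times[t_0,t_1)$ with admissible coefficients $(D_i,f_i,g_i,r_i)$. Assume that $u=\rho(\cdot,t_0)$ is smooth and that $P[u]\ne0$ almost everywhere in $\omega$. Then the two quadruples are equivalent on $u(\omega)$.
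\end{theorem}

\begin{proof}
For $\chi\in C_c^\infty(\omega)$, the function
\begin{align*}
 t\mapsto\int_\omega(\mathcal D_1-\mathcal D_2)(\rho)\Delta\chi+\big(f_1(\rho)\nabla c_1-f_2(\rho)\nabla c_2\big)\cdot\nabla\chi+(r_1-r_2)(\rho)\chi\dd x
\end{align*}
is continuous on $[t_0,t_1)$ and vanishes as a distribution. So it vanishes at $t_0$. The elliptic equations hold at $t_0$ for the same reason. Hence \eqref{eq:E} is satisfied with $d=D_1-D_2$, $e=r_1-r_2$, and
\begin{align*}
 (a,\varphi,v)=(f_2,g_2,c_2(\cdot,t_0)),\qquad (b,\psi,w)=(-f_1,g_1,c_1(\cdot,t_0)).
\end{align*}
Since $g_2'\ne0$ almost everywhere, Lemma~\ref{lem:lip} gives
\begin{align}\label{eq:invariants}
 D_1=D_2,\qquad r_1=r_2,\qquad f_1'f_2=f_1f_2',\qquad f_1g_1'=f_2g_2'
\end{align}
almost everywhere on the interval $u(\omega)$. This interval has positive length, because $P$ vanishes on constants. In its interior, $f_1/f_2$ is positive and locally Lipschitz with derivative zero, so it equals a constant $\lambda>0$. Then $g_1'=g_2'/\lambda$ almost everywhere, and the claim follows by integration and continuity.
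\end{proof}

\subsection{Observation near the initial time}

Let $\mathcal G$ be the set of all $u\in C^\infty(\overline\Omega)$ with $P[u]\ne0$ everywhere on $\overline\Omega$. It depends only on $\Omega$.

\begin{theorem}[Simultaneous identification]\label{thm:initial} $ $\\
Let (A1) hold.
\begin{enumerate}
\item[(a)] The set $\mathcal G$ is open and dense in $C^\infty(\overline\Omega)$. Its elements are also dense among the smooth functions with values in $[0,1]$, and among those whose range is exactly $[0,1]$.
\item[(b)] Let $\rho_0\in\mathcal G$ take values in $[0,1]$. For $i=1,2$, let $(f_i,g_i)$ satisfy (A3) and (A4), and let $\rho_i$ be the corresponding density in \eqref{eq:rho}--\eqref{eq:bc}. If $\rho_1=\rho_2$ on $\omega\times(0,\tau)$ for some subdomain $\omega\subset\Omega$ and some $\tau>0$, then there are $\lambda>0$ and $\kappa\in\RR$ with
\begin{align*}
 f_1=\lambda f_2\quad\text{and}\quad g_1=g_2/\lambda+\kappa\qquad\text{on }\rho_0(\overline\omega).
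\end{align*}
\end{enumerate}
In particular, if $\rho_0\in\mathcal G$ has range $[0,1]$, then observation on $\Omega\times(0,\tau)$ determines $f$ and $g$ on $[0,1]$ up to \eqref{eq:gauge}.
\end{theorem}

\begin{proof}
Part (b) is Theorem~\ref{thm:criterion} with $t_0=0$, $D_i=1$ and $r_i=0$.

In (a), openness is clear, even with respect to the $C^k$-norm. Let $u\in C^\infty(\overline\Omega)$, extended smoothly to $\RR^2$, and identify the polynomials of degree at most $k$ with $\RR^N$. For $X\in\RR^N$ and $x\in\RR^2$ there is exactly one such polynomial $q=q(X,x)$ with $j^k(u+q)(x)=X$, and it depends smoothly on $(X,x)$. If $u+q\notin\mathcal G$, then $q$ lies in the image of $Z\times\RR^2$. By Lemma~\ref{lem:elim}(a), $Z\times\RR^2$ is a finite union of manifolds of dimension at most $N-2$. Hence $u+q\in\mathcal G$ for almost every $q$, which proves density.

If $0\le u\le1$, we apply this to $(1-\eps)u+\eps/2$. If $u$ has range $[0,1]$ and $u_i\to u$ with $u_i\in\mathcal G$, we replace $u_i$ by $(u_i-\min u_i)/(\max u_i-\min u_i)$. These functions converge to $u$, and they belong to $\mathcal G$ by the invariance of $Z$.
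\end{proof}

\subsection{Observation in an arbitrary window}

At positive times the snapshot cannot be prescribed. We have to show instead that its jets can be moved in every direction by changing $\rho_0$. In this subsection we assume (A1), (A3), (A4), and $f,g\in C^\infty([0,1])$. Let $\mathcal X$ be the set of all $\rho_0$ satisfying (A2). It is a complete metric space in the norm of $W^{2-2/p,p}(\Omega)$.

The linearization of \eqref{eq:rho}--\eqref{eq:bc} at a solution $(\rho,c)$ is
\begin{align}\label{eq:lin}
 \partial_tz=\div\big(\nabla z-L(t)z\big),\qquad L(t)z=f'(\rho)z\nabla c+f(\rho)\nabla K(g'(\rho)z),
\end{align}
understood weakly with no-flux conditions. The operators $L(t):L^2(\Omega)\to L^2(\Omega)^2$ are bounded uniformly in $t$ and $\rho_0$. Thus \eqref{eq:lin} has a solution operator $U(t,s)$ on $L^2(\Omega)$ for $0\le s\le t$. If $L(t)z$ is replaced by $L(t)z+h$, then testing with $z$ and Gronwall's lemma give
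\begin{align}\label{eq:energy}
 \|z\|_{L^\infty(s,T;L^2)}+\|z\|_{L^2(s,T;H^1)}\le C_T\big(\|z(s)\|_{L^2}+\|h\|_{L^2(s,T;L^2)}\big).
\end{align}

\begin{lemma}[Dependence on the initial density]\label{lem:submersion} $ $
\begin{enumerate}
\item[(a)] All spatial derivatives of $\rho$ and $\partial_t\rho$ exist and are continuous functions of $(\rho_0,x,t)\in\mathcal X\times\Omega\times(0,\infty)$.
\item[(b)] Let $\rho_0\in\mathcal X$ with $0<\rho_0<1$ on $\overline\Omega$, and let $\zeta_1,\dots,\zeta_l\in C_c^\infty(\Omega)$. For small $\mu\in\RR^l$, let $\rho^\mu$ be the density with initial value $\rho_0+\sum_i\mu_i\zeta_i$. Then $\Gamma(\mu,x,t)=j^k\rho^\mu(x,t)$ is of class $C^1$ for $x\in\Omega$ and $t>0$, and $\partial_{\mu_i}\Gamma(0,x,t)=j^k(U(t,0)\zeta_i)(x)$.
\item[(c)] For $x\in\Omega$ and $t>0$, the map $\zeta\mapsto j^k(U(t,0)\zeta)(x)$ from $C_c^\infty(\Omega)$ to $\RR^N$ is onto.
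\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Interior bounds.} The functions $\rho$, $c$ and $\nabla c$ are bounded independently of $\rho_0$. Suppose that $\rho(t)$ is bounded in $H^\sigma_{\rm loc}(\Omega)$, locally uniformly in $t>0$, for some $\sigma\ge0$. The space $H^\sigma_{\rm loc}\cap L^\infty$ is an algebra and is stable under composition with smooth functions. Together with interior elliptic regularity for \eqref{eq:c}, this bounds $f(\rho)\nabla c$ in $H^\sigma_{\rm loc}$. Lemma~\ref{lem:interior} then bounds $\rho$ in $H^{\sigma+1/2}_{\rm loc}$. By induction, all spatial derivatives of $\rho$ and $c$ are bounded on compact subsets of $\Omega\times(0,\infty)$, independently of $\rho_0$.

The same induction applies to \eqref{eq:lin}, starting from \eqref{eq:energy}. For every closed ball $B\subset\Omega$ and every $m$, it shows that $U(t,s):L^2(\Omega)\to C^m(B)$ is bounded, uniformly in $\rho_0$ and locally uniformly in $t>s$. By the last statement of Lemma~\ref{lem:interior}, it also shows that for fixed $t>0$ and $\zeta\in C_c^\infty(\Omega)$,
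\begin{align}\label{eq:short}
 \sup_{t/2\le s<t}\|U(t,s)\zeta\|_{C^m(B)}<\infty.
\end{align}

\emph{Proof of (a).} Let $(\tilde\rho,\tilde c)$ be the solution for another initial density, and put $y=\tilde\rho-\rho$. At each time, $\|f(\tilde\rho)\nabla\tilde c-f(\rho)\nabla c\|_{L^2}\le C\|y\|_{L^2}$. Hence $y$ satisfies \eqref{eq:energy} with $s=0$ and $h=0$. In particular, $\rho(t)$ and $c(t)$ depend continuously on $(\rho_0,t)$ in $L^2(\Omega)$. The interior bounds and \eqref{eq:interp} give continuity of all their spatial derivatives. Equation \eqref{eq:rho} then gives the claim for $\partial_t\rho$.

\emph{Proof of (b).} The inequality $\|y\|_{L^4(\Omega)}^4\le C\|y\|_{L^2(\Omega)}^2\|y\|_{H^1(\Omega)}^2$ yields
\begin{align*}
 \|y\|_{L^4(\Omega\times(0,T))}\le C\|y(0)\|_{L^2}.
\end{align*}
The remainder $R(t)=y(t)-U(t,0)y(0)$ vanishes at $t=0$. It solves \eqref{eq:lin} with $L(t)R$ replaced by $L(t)R+h$, where
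\begin{align*}
 h={}&\big(f(\tilde\rho)-f(\rho)-f'(\rho)y\big)\nabla c+\big(f(\tilde\rho)-f(\rho)\big)\nabla(\tilde c-c)\\
 &+f(\rho)\nabla K\big(g(\tilde\rho)-g(\rho)-g'(\rho)y\big).
\end{align*}
At each time, $\|h\|_{L^2}\le C\|y\|_{L^4}^2$. So \eqref{eq:energy} gives $\|R(t)\|_{L^2}\le C\|y(0)\|_{L^2}^2$. By the interior bounds and \eqref{eq:interp},
\begin{align*}
 \|R(t)\|_{C^k(B)}\le C\|y(0)\|_{L^2}^{3/2},
\end{align*}
uniformly in both initial densities and locally uniformly in $t>0$. Thus the difference quotients of $\Gamma$ in $\mu_i$ converge locally uniformly, with the stated limit at $\mu=0$. They are continuous by (a), so $\partial_{\mu_i}\Gamma$ is continuous. The derivatives in $x$ and $t$ are continuous by (a).

\emph{Proof of (c).} We first show that $U(s,0)$ has dense range. Let $\xi_s$ be orthogonal to the range, and solve the adjoint problem
\begin{align*}
 -\partial_t\xi-\Delta\xi=L(t)^*\nabla\xi\ \text{ on }(0,s),\qquad \partial_n\xi=0,\qquad\xi(s)=\xi_s.
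\end{align*}
The $L^2$-product of $\xi$ with any solution of \eqref{eq:lin} is constant in time, so $\xi(0)=0$. The right-hand side is bounded in $L^2(\Omega)$ by $C\|\nabla\xi\|_{L^2}$, and $\xi$ is a strong solution on $(0,s')$ for every $s'<s$. After reversing time, Lemma~\ref{lem:backward} gives $\xi=0$ on $(0,s)$. Hence $\xi_s=0$.

If (c) fails, there is a non-zero functional $\Lambda z=\sum_{|\alpha|\le k}\Lambda_\alpha\partial^\alpha z(x)$ with $\Lambda U(t,0)\zeta=0$ for all $\zeta\in C_c^\infty(\Omega)$. For $0<s<t$, the functional $\Lambda U(t,s)$ is continuous on $L^2(\Omega)$ and vanishes on the dense set $U(s,0)C_c^\infty(\Omega)$. So it is zero. Now fix $\zeta\in C_c^\infty(\Omega)$. Applying \eqref{eq:energy} to $U(\cdot,s)\zeta-\zeta$, with $h=L\zeta-\nabla\zeta$, shows that $U(t,s)\zeta\to\zeta$ in $L^2(\Omega)$ as $s\uparrow t$. By \eqref{eq:short} and \eqref{eq:interp}, the convergence holds in $C^k$ near $x$. Therefore $\Lambda\zeta=0$ for all $\zeta$, which is a contradiction.
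\end{proof}

\begin{theorem}[Identification from arbitrary windows]\label{thm:window} $ $\\
Let (A1), (A3), (A4) hold, and let $f,g\in C^\infty([0,1])$.
\begin{enumerate}
\item[(a)] For every compact $Q\subset\Omega\times(0,\infty)$, the set $\mathcal X_Q$ of initial densities for which $P[\rho]\ne0$ on $Q$ is open and dense in $\mathcal X$. Their intersection $\mathcal X_*$ is a dense $G_\delta$-set.
\item[(b)] Let $\rho_0\in\mathcal X_*$, and let $O\subset\Omega\times(0,\infty)$ be any non-empty connected open set. Suppose that, for some $\tilde c$, the pair $(\rho,\tilde c)$ is a local solution of \eqref{eq:general} in $O$ with admissible coefficients $(\tilde D,\tilde f,\tilde g,\tilde r)$. Then there are $\lambda>0$ and $\kappa\in\RR$ with
\begin{align*}
 \tilde D=1,\qquad\tilde r=0,\qquad\tilde f=\lambda f,\qquad\tilde g=g/\lambda+\kappa\qquad\text{on }\rho(O).
\end{align*}
For $O\subset Q$ it suffices that $\rho_0\in\mathcal X_Q$.
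\end{enumerate}
\end{theorem}

\begin{proof}
(a) Openness follows from Lemma~\ref{lem:submersion}(a). For density, it suffices to approximate those $\rho_0$ with $0<\rho_0<1$ on $\overline\Omega$. By Lemma~\ref{lem:submersion} and compactness of $Q$, there are $\zeta_1,\dots,\zeta_l$ such that $\partial_\mu\Gamma(0,x,t)$ is onto for all $(x,t)\in Q$. Then $\Gamma$ is a $C^1$-submersion on a neighborhood of $\{0\}\times Q$ in $\RR^{l+3}$. Since $Z$ has codimension at least four, its preimage in this neighborhood is a finite union of $C^1$-manifolds of dimension at most $l-1$. Their projection to $\RR^l$ is a null set. Hence $\rho_0+\sum_i\mu_i\zeta_i\in\mathcal X_Q$ for almost every small $\mu$. The claim about $\mathcal X_*$ follows from Baire's theorem and an exhaustion by compact sets.

(b) Apply Theorem~\ref{thm:criterion} to every cylinder $\omega\times[t,t')\subset O$, where $\omega$ is a disc. It shows that the two quadruples satisfy \eqref{eq:invariants} almost everywhere on $\rho(\omega\times\{t\})$. These sets are intervals of positive length, and they cover the interval $\rho(O)$. Every union of intervals of positive length is the union of countably many of them. So \eqref{eq:invariants} holds almost everywhere on $\rho(O)$, and we conclude as in the proof of Theorem~\ref{thm:criterion}.
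\end{proof}

\begin{remark}
For $O=\Omega\times(0,T)$, the set $\rho(O)$ contains the whole interval $(\rho_{\min},\rho_{\max})$ of attained densities on which $f$ or $g$ alone is identified in \cite{EPS}. The competing model in Theorem~\ref{thm:window} need not have the same initial density, domain, or boundary conditions as the true one.
\end{remark}

\section{Stability}\label{sec:stab}

Lemma~\ref{lem:elim} is purely algebraic, and so it has a quantitative form. Throughout this section, $B\subset\RR^n$ is a closed ball.

\begin{lemma}\label{lem:quant}
There are integers $\nu\ge1$ and $\ell\ge k$, depending only on $n$, with the following property. Let $u,v,w$ be functions on $B$ and let $a,b,d,e,\varphi,\psi$ be functions on an interval containing $u(B)$, all with $C^\ell$-norm at most $M$. Define $E_1,E_2,E_3$ by the expressions in \eqref{eq:E}, without assuming that they vanish. Then each quantity $G$ in \eqref{eq:list} satisfies
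\begin{align*}
 |P[u]\,G|^\nu\le C(n,M)\sum_{i=1}^3\|E_i\|_{C^{\ell-2}(B)}\qquad\text{on }B.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the polynomial ring over $\QQ$ in the symbols $\partial^\alpha u$, $\partial^\alpha v$, $\partial^\alpha w$ and $a^{(i)},\dots,\psi^{(i)}$. The obvious rules and \eqref{eq:chain} define commuting derivations on $\mathcal R$. Let $\mathfrak a$ be the ideal generated by all derivatives of $E_1,E_2,E_3$. If $\mathfrak q\supset\mathfrak a$ is a prime ideal which is stable under the derivations, then $\mathcal R/\mathfrak q$ is an integral domain containing a formal solution. Thus $P[u]G\in\mathfrak q$ by Lemma~\ref{lem:elim}(b). By Lemma~\ref{lem:algebra}(c), there is an identity
\begin{align*}
 (P[u]\,G)^\nu=\sum_{i,\alpha}q_{i,\alpha}\,\partial^\alpha E_i
\end{align*}
with finitely many $q_{i,\alpha}\in\mathcal R$. We can use the same $\nu$ for all $G$. Choose $\ell$ so that only symbols of order at most $\ell$ and indices $|\alpha|\le\ell-2$ occur, and evaluate the identity at the points of $B$.
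\end{proof}

\begin{theorem}[H\"older stability]\label{thm:stability} $ $\\
Let $n\ge2$ and $0<\theta<1$. There is $m=m(n,\theta)$ such that the following holds for every cylinder $Q=B\times[t_0,t_1]$ with $t_0<t_1$ and every $M\ge1$. For $i=1,2$, let $(\rho_i,c_i)$ solve \eqref{eq:general} on $Q$ with admissible coefficients $(D_i,f_i,g_i,r_i)$ and $0\le\rho_i\le1$. Fix $t\in[t_0,t_1]$, and put $u=\rho_1(\cdot,t)$ and $I=u(B)$. Assume that the norms of $\rho_i$ in $C^m(Q)$, of $c_i(\cdot,t)$ in $C^m(B)$, and of the coefficients in $C^m([0,1])$ are at most $M$, and that
\begin{align*}
 |P[u]|\ge1/M\ \text{ on }B,\qquad f_1,\ f_2,\ |g_2'|\ge1/M\ \text{ on }I.
\end{align*}
Then there are $\lambda\in[M^{-2},M^2]$ and $\kappa\in\RR$ such that
\begin{align*}
 \|f_1-\lambda f_2\|_{C(I)}&+\|g_1-g_2/\lambda-\kappa\|_{C(I)}\\
 &+\|D_1-D_2\|_{C(I)}+\|r_1-r_2\|_{C(I)}\le C\|\rho_1-\rho_2\|_{L^2(Q)}^\theta,
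\end{align*}
where $C$ depends only on $n$, $\theta$, $Q$ and $M$.
\end{theorem}

\begin{proof}
We evaluate $c_1$ and $c_2$ at time $t$ and take $m>\ell$. Let $x_0$ be the center of $B$ and $s_0=u(x_0)$. By applying \eqref{eq:gauge} to the second solution, we arrange that $f_1(s_0)=f_2(s_0)$ and $c_1(x_0)=c_2(x_0)$. This fixes $\lambda$ and $\kappa$, and it preserves the hypotheses with a larger $M$. The length of $I$ is bounded below in terms of $M$ and $B$. Indeed, otherwise a sequence of such functions $u$ would converge in $C^k(B)$ to a constant, on which $P$ vanishes.

Write $\bar f=f_1-f_2$, and likewise $\bar g,\bar D,\bar r,\bar c$. Let $\eps_0$ be the sum of the maximum norms of these five differences, taken on $I$ for the coefficients and on $B$ for $\bar c$. Let $\eps\le C$ be the corresponding sum of $C^\ell$-norms. We may assume $\eps_0>0$. Put $\delta=\|\rho_1-\rho_2\|_{L^2(Q)}$ and $\sigma=\|\rho_1-\rho_2\|_{C^\ell(Q)}$.

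If we replace $\rho_2$ by $\rho_1$ in the equations for the second solution, we make an error of at most $C\sigma$ in $C^{\ell-2}(B)$. Since $f_1\nabla c_1-f_2\nabla c_2=\bar f\nabla c_2+f_1\nabla\bar c$, the choice
\begin{align*}
 (a,\varphi,v)=(-\bar f/\eps,\,g_2,\,c_2),\quad
 (b,\psi,w)=(-f_1,\,\bar g/\eps,\,\bar c/\eps),\quad
 (d,e)=(\bar D/\eps,\,\bar r/\eps)
\end{align*}
therefore gives $\|E_i\|_{C^{\ell-2}(B)}\le C\sigma/\eps$ for $i=1,2,3$. All these functions are bounded in $C^\ell$. By Lemma~\ref{lem:quant}, each quantity in \eqref{eq:list} is $O(\gamma)$ on $B$, where $\gamma=(\sigma/\eps)^{1/\nu}$.

In particular, $d$ and $e$ are $O(\gamma)$ on $I$. Since $|\varphi'|$ and $|b|$ are bounded below, $(a/b)'=W/b^2$ is $O(\gamma)$, and $a(s_0)=0$ gives $a=O(\gamma)$. The bound for $J$ now yields $\nabla w=O(\gamma)$, and $w(x_0)=0$ gives $w=O(\gamma)$. Finally, the bound for $F$ yields $\psi=O(\gamma)$. Altogether $\eps_0\le C\eps\gamma$, that is,
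\begin{align*}
 \eps_0^\nu\le C\eps^{\nu-1}\sigma.
\end{align*}
Let $0<\eta<1$. For $m$ large enough, \eqref{eq:interp} gives $\eps\le C\eps_0^{1-\eta}$ and $\sigma\le C\delta^{1-\eta}$. Hence
\begin{align*}
 \eps_0^{1+\eta(\nu-1)}\le C\delta^{1-\eta}.
\end{align*}
Since $\delta$ is bounded, the claim follows if we choose $\eta$ with $1-\eta\ge\theta(1+\eta(\nu-1))$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection*{An explicit identifying density}
Suitable initial data can be written down without computing $P$. Let $p_\alpha$, $|\alpha|\le23$, be distinct primes, and put
\begin{align*}
 u(x)=\sum_{|\alpha|\le23}\exp(\sqrt{p_\alpha})\,x^\alpha,\qquad x\in\RR^2.
\end{align*}
The algebraic numbers $\sqrt{p_\alpha}$ are linearly independent over $\QQ$. By the Lindemann-Weierstrass theorem, the coefficients of $u$ are algebraically independent. As $P$ is non-zero and has rational coefficients, $P[u](0)\ne0$. So the polynomial $P[u]$ is non-zero almost everywhere. For any $\Omega$ as in (A1), rescale the values of $u$ affinely to obtain a density $\rho_0$ with range $[0,1]$ on $\overline\Omega$. By Theorem~\ref{thm:criterion}, this one initial density identifies every pair $(f,g)$ satisfying (A3) and (A4) on $[0,1]$, up to \eqref{eq:gauge}.

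\subsection*{Non-uniqueness on the disc}
Let $\Omega$ be the unit disc, let $\mathsf J_0$ be the Bessel function of order zero, and let $\mu$ be the first positive zero of $\mathsf J_0'$. Put
\begin{align*}
 z=\tfrac14\mathsf J_0(\mu|x|),\qquad\rho_0=\tfrac12+z.
\end{align*}
Then $\Delta z=-\mu^2z$, $\partial_nz=0$, and $z$ is strictly decreasing in $|x|$. Hence $|\nabla z|^2=h(z)$ for some function $h$. It is Lipschitz continuous, since $h'(z)$ is twice the second radial derivative of $z$. For small $\beta\in\RR$, let $c=z+\beta z^2/2$, and define on the range of $\rho_0$
\begin{align*}
 f_\beta(\tfrac12+z)=\frac1{1+\beta z},\qquad
 g_\beta(\tfrac12+z)=(1+\mu^2)z+\beta\big((\tfrac12+\mu^2)z^2-h(z)\big).
\end{align*}
This range lies in $[\frac14,\frac34]$, and $f_\beta$ and $g_\beta'$ are positive on it. So both functions can be extended to satisfy (A3) and (A4). Direct computation gives
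\begin{align*}
 f_\beta(\rho_0)\nabla c=\nabla\rho_0,\qquad-\Delta c+c=g_\beta(\rho_0),\qquad\partial_nc=0.
\end{align*}
Thus $\rho\equiv\rho_0$ solves \eqref{eq:rho}--\eqref{eq:bc} for every small $\beta$, although no two of the $f_\beta$ are proportional on any subinterval of the range. Questions (i) and (ii) therefore have a negative answer if all non-constant data satisfying (A2) are admitted.

\subsection*{Non-uniqueness for a time-dependent density}
For local solutions it is not enough to exclude steady states. Let $z=\frac14e^{-t/2}\cos x_1$ and $|\beta|\le1$. With $f_\beta$ as above, the functions
\begin{align*}
 \rho=\tfrac12+z,\qquad c=\tfrac12z+\tfrac\beta4z^2+\tfrac{\beta}{32}e^{-t},\qquad g_\beta(\tfrac12+z)=z+\tfrac54\beta z^2
\end{align*}
satisfy $f_\beta(\rho)\nabla c=\frac12\nabla\rho$ and $-\Delta c+c=g_\beta(\rho)$. So the same density solves \eqref{eq:rho}--\eqref{eq:c} in $\RR^2\times(0,\infty)$ for all these $\beta$. The no-flux conditions hold on the boundary of the square $(0,\pi)^2$.

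\section{Conclusion \& Open Problems}

For generic initial data, the cell density of one experiment determines the sensitivity and the production rate together, up to the invariance \eqref{eq:gauge}. The identification is local, it includes diffusion and growth terms, and it is H\"older stable under a-priori bounds.

Several questions remain. If the true coefficients are only Lipschitz continuous, our result covers the values of $\rho_0$ in the observed region. This is all of $[0,1]$ for suitable $\rho_0$, but we do not treat values that are first attained at later times. At positive times, we have shown that the condition $P[\rho]\ne0$ is generic only when the true model has linear diffusion and no growth. This condition is sufficient for uniqueness, and we do not claim that it is necessary. In particular, we do not know whether every non-stationary solution of \eqref{eq:rho}--\eqref{eq:bc} in a domain satisfying (A1) identifies $f$ and $g$ when it is observed everywhere. We have not computed $P$ or the stability constants. Finally, our counting uses the elliptic equation for $c$ at a fixed time, so the parabolic-parabolic model needs a further argument.

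\section*{Appendix}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

We record the standard facts from algebra and from linear parabolic theory that were used above.

\begin{lemma}\label{lem:algebra} $ $
\begin{enumerate}
\item[(a)] Let $\mathfrak p\subset\QQ[X_1,\dots,X_N]$ be a prime ideal whose quotient ring has transcendence degree at most $N'$ over $\QQ$. Then the real zero set of $\mathfrak p$ is a finite union of smooth submanifolds of dimension at most $N'$.
\item[(b)] Let $\FF$ be a field of characteristic zero. Every derivation from a subring of $\FF$ into $\FF$ extends to a derivation of $\FF$.
\item[(c)] In a commutative $\QQ$-algebra with commuting derivations, let $\mathfrak a$ be an ideal which is stable under the derivations. Then the radical of $\mathfrak a$ is the intersection of the stable prime ideals containing $\mathfrak a$.
\end{enumerate}
\end{lemma}

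For (a) see \cite[Chapter 2]{BCR}, and for (c) see \cite{Kolchin}. In (b), one extends first to the field of fractions, then by zero on a transcendence basis, and finally to the remaining separable algebraic extension; see \cite[Chapter II, \S17]{ZS}.

\begin{lemma}\label{lem:interior}
Let $\sigma\ge0$, $\omega'\Subset\omega\subset\RR^2$, and $0\le s<s'<T$. Let $z$ and the components of $h$ belong to $L^\infty(s,T;H^\sigma(\omega))$, and let $\partial_tz-\Delta z=\div h$. Then
\begin{align*}
 \|z\|_{L^\infty(s',T;H^{\sigma+1/2}(\omega'))}\le C\big(\|z\|_{L^\infty(s,T;H^\sigma(\omega))}+\|h\|_{L^\infty(s,T;H^\sigma(\omega))}\big).
\end{align*}
If $z\in C([s,T];L^2(\omega))$, one can take $s'=s$ after adding $C\|z(s)\|_{H^{\sigma+1/2}(\omega)}$ on the right, and then $C$ does not depend on $s$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cut-off function which equals one on $\omega'\times[s',T]$ and vanishes near $\partial\omega$ and near $t=s$. For the last statement, take $\chi$ independent of time instead. Then $(\partial_t-\Delta)(\chi z)$ is bounded in $L^\infty(s,T;H^{\sigma-1}(\RR^2))$. For $0<t\le T$, the heat semigroup maps $H^{\sigma-1}(\RR^2)$ to $H^{\sigma+1/2}(\RR^2)$ with norm at most $Ct^{-3/4}$. This is integrable, and Duhamel's formula gives the estimate.
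\end{proof}

\begin{lemma}[Backward uniqueness]\label{lem:backward}
Let (A1) hold, and let $\xi$ belong to $H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$ with $\partial_n\xi=0$. Assume that $\|\partial_t\xi-\Delta\xi\|_{L^2(\Omega)}\le C\|\xi\|_{H^1(\Omega)}$ for almost every $t$. If $\xi(T)=0$, then $\xi\equiv0$.
\end{lemma}

This is a special case of the results in \cite{LM,BT}.

\end{document}
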